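\documentclass{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{\bf Solvability of Strongly Embedded Subgroups\\ in Odd Type: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\zs}{^{\circ}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\PSL}{\mathop{\rm PSL}\nolimits}
\def\proof{{\it Proof.} $\,$}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Altseimer's theorem that a strongly embedded
subgroup of a simple $K^*$-group of odd type and Pr\"ufer 2-rank at least
$2$ has solvable connected component. A count of reflections in a Weyl
group replaces both the structure theory of centralisers of involutions and
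the classification of involutions in simple algebraic groups. The proof has
no case division and needs no assumption on bad fields.
\end{abstract}

\section{Introduction}

According to the Cherlin-Zil'ber conjecture, the infinite simple groups of
finite Morley rank are algebraic. As in finite group theory, an inductive
approach has to deal with strongly embedded subgroups, and a basic step in
odd type is to show that their connected components are solvable. The
purpose of this paper is to simplify that step.

Our general reference is \cite{BN}. A group of finite Morley rank is a
{\it $K$-group}\/ if its infinite definable simple sections are algebraic
groups over algebraically closed fields, and a {\it $K^*$-group}\/ if its
proper definable subgroups are $K$-groups. Simple algebraic groups are
understood to be simple as abstract groups. A {\it 2-torus}\/ is a divisible
abelian 2-group. Those occurring here have the form $\zz(2^\infty)^n$ with
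$n$ finite, and $n$ is the {\it Pr\"ufer rank}. A group $G$ of finite Morley
rank has {\it odd type}\/ if its Sylow 2-subgroups are finite extensions of
2-tori, whose Pr\"ufer rank is then denoted by $pr(G)$. We write $I(X)$ for
the set of involutions of $X$. A definable subgroup $M<G$ is {\it strongly
embedded}\/ if $I(M)\neq\emptyset$ and $I(M\cap M^g)=\emptyset$ whenever
$g\in G\setminus M$.

Altseimer \cite{alts} proved that $M\zs$ is solvable if $M$ is strongly
embedded in a simple $K^*$-group $G$ of odd type which has $pr(G)\geq 2$ and
interprets no bad field. Since such a $G$ contains a four-group and $M$ is a
$K$-group, her theorem is contained in the following statement.

\begin{theorem}
\label{main}
Let $G$ be a group of finite Morley rank and odd type which contains a
four-group. If a strongly embedded subgroup $M$ of $G$ is a $K$-group, then
$M\zs$ is solvable.
\end{theorem}

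The proof in \cite{alts} divides into cases according to the position of
$I(M)$ relative to the solvable radical $\sigma$ of $M\zs$. It uses
Borovik's results \cite{nato} on centralisers of involutions and their
cores, several lemmas derived from them, and the classification of
involutions in algebraic groups \cite{GLS}. It ends with separate dimension
counts in $\PSL_2$, $\PSL_3$ and ${\rm G}_2$. For $pr(G)\geq 3$ the theorem
also follows from a lemma of Borovik, Burdges and Nesin \cite[\S 4]{BBN},
which allows bad fields but fails in Pr\"ufer rank $2$. That lemma rests on
Borovik's structure theorem for $K$-groups modulo their cores, on the theorem
of Alt{\i}nel and Cherlin on central extensions \cite{AC}, and again on
\cite{GLS}. Burdges and Cherlin \cite{BC} extended Altseimer's theorem,
without the hypothesis on bad fields, to the wider class of simple
$L^*$-groups. They describe their argument as based in part on hers, and the
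structure theory they set up also uses \cite{AC}. Thus our contribution is
the proof rather than the weaker hypotheses.

We use nothing from \cite{AC}, \cite{nato} or \cite{GLS}. In the first half
of the proof we find an involution whose whole $M\zs$-class lies in a
solvable subgroup, and deduce that $I(M)\subseteq\sigma\setminus\sigma\zs$.
The idea of placing an involution and a large subgroup without involutions in
a common Borel subgroup comes from the last step of \cite{alts}. Taking a
normal closure makes the dimension counts there unnecessary. We claim no
priority for this half, and our comparison with \cite{BC} is limited to its
statements and preliminary theory.

In the second half we count the involutions of $M\zs/\sigma\zs$. If
$M\zs/\sigma$ has Lie rank $n\geq 1$, there are at least $2^n-1$ of them.
There are also at most $n$, because each comes from a conjugacy class of
reflections in the Weyl group. A comparison between the numbers of
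involutions and of components already occurs in \cite{alts}, where it reduces
the problem to a single component, to be identified by inspection. By counting
reflections instead we avoid the inspection, and we do not need to know that
the central extensions involved are algebraic.

\section{Strongly embedded subgroups}

All that we need about strong embedding comes from the classical argument
with dihedral groups. Compare \cite{bender} for finite groups, and
\cite[10.19]{BN} and \cite{alt} for groups of finite Morley rank. We include
the proof.

\begin{lemma}
\label{trans}
Let $M$ be a strongly embedded subgroup of a group $G$ of finite Morley rank,
and let $i\in I(M)$.
\begin{itemize}
\item[(i)] $C_G(i)\leq M$.
\item[(ii)] If\/ $j\in I(G)\setminus M$, then $i^u=j$ for some $u\in I(G)$.
\item[(iii)] If\/ $g\in G\setminus M$, then $M\cap M^g$ acts transitively on
$I(M)$.
\end{itemize}
In particular every four-subgroup of\/ $G$ has a conjugate in $M$.
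\end{lemma}

\proof By the definition of strong embedding, $N_G(M)=M$ and no involution
lies in two distinct conjugates of $M$. This gives $(i)$.

For $(ii)$, consider $A:=\{a\in Z(C_G(ij))\mid a^i=a^{-1}\}$, a definable
abelian group containing $ij$. An involution of $A$ would commute with $i$
and $j$, and two applications of $(i)$ would give $j\in M$. So squaring is
injective on $A$. It is then surjective, as its image has the rank and degree
of $A$. Choose $a\in A$ with $a^2=ij$. Then $u:=ia$ is an involution and
$i^u=ia^2=j$.

For $(iii)$, let $i'\in I(M)$ and fix $j\in I(M^g)$. By $(ii)$ there are
involutions $u,v$ with $i^u=j=(i')^v$. The conjugates $M^u$, $M^v$ and $M^g$
all contain $j$, so they coincide. Hence both $u$ and $v$ interchange $M$ and
$M^g$. Thus $uv\in N_G(M)\cap N_G(M^g)=M\cap M^g$, and $i^{uv}=i'$.

Finally, a four-group has a conjugate meeting $I(M)$ by $(ii)$, and this
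conjugate lies in $M$ by $(i)$. \hfill $\Box$

\section{Central involutions}

This section involves no model theory. Throughout it, $L\neq 1$ is a direct
product of finitely many simple algebraic groups over algebraically closed
fields of characteristic not $2$, and $n$ is the sum of their Lie ranks. The
fields may vary with the factor, and $\Aut$ refers to automorphisms of
abstract groups.

\begin{lemma}
\label{refl}
The group $L$ contains a 2-torus of Pr\"ufer rank $n$. It also contains a
2-torus $A$ of Pr\"ufer rank $1$ whose images under $\Aut(L)$ fall into at
most $n$ conjugacy classes of subgroups of $L$.
\end{lemma}

\proof Choose a maximal torus in each factor. Let $T$ be the product of these
tori, $Y\cong\zz^n$ the direct sum of their cocharacter lattices and
$W:=N_L(T)/T$ the Weyl group. The group $P$ of 2-elements of $T$ is isomorphic
to $Y\otimes\zz(2^\infty)$ as a $W$-module. Hence $P$ is a 2-torus of Pr\"ufer
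rank $n$, and for $w\in W$ the group $[P,w]$ is a 2-torus whose Pr\"ufer rank
is the rank of $w-1$ on $Y$. This rank is $1$ exactly when $w$ is a
reflection. Every reflection in $W$ is conjugate to one of the $n$ simple
reflections \cite[1.5, 1.14]{hum90}. So the family
\[ {\cal A}:=\{[P,x]\mid x\in N_L(T),\ [P,x]\cong\zz(2^\infty)\} \]
is non-empty and meets at most $n$ conjugacy classes.

Let $A\in{\cal A}$ and $\phi\in\Aut(L)$. We show that $A^\phi$ is conjugate to
a member of ${\cal A}$. The projection of $P^\phi$ to any factor is divisible
and consists of commuting semisimple elements, so its Zariski closure is a
torus. By conjugacy of maximal tori, $P^\phi$ is conjugate to a subgroup of
$P$, and therefore to $P$ itself, the Pr\"ufer ranks being equal. After
composing $\phi$ with an inner automorphism we have $P^\phi=P$. The 2-elements
of each of the chosen tori are Zariski dense in it, so $N_L(T)=N_L(P)$. Thus
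$\phi$ preserves $N_L(T)$ as well, and $A^\phi\in{\cal A}$. \hfill $\Box$

\begin{proposition}
\label{count}
Let $H$ be a group with a finite central subgroup $Z$ such that $H/Z=L$.
Assume that $I(H)\subseteq Z$ and that $\Aut(H)$ is transitive on $I(H)$. Then
$n=1$ and $H$ has exactly one involution.
\end{proposition}

\proof As $L$ has trivial centre, $Z=Z(H)$ and $\Aut(H)$ acts on $L$. Put
$e:=|Z|$. The map
\[ \lambda:L\to H,\qquad xZ\mapsto x^e \]
is well defined and commutes with the action of $\Aut(H)$.

Let $P=Q/Z$ be a 2-torus of finite Pr\"ufer rank in $L$. For $x\in Q$, the map
$yZ\mapsto[x,y]$ is a homomorphism from the divisible group $P$ to the finite
group $Z$, so it is trivial. Thus $Q$ is abelian and $\lambda$ restricts to a
homomorphism on $P$. Its kernel has exponent dividing $e$ and is therefore
finite. Hence $\lambda(P)$ is a 2-torus of the same Pr\"ufer rank as $P$. By
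Lemma \ref{refl} it follows that $|I(H)|\geq 2^n-1$.

Now take $A$ as in Lemma \ref{refl} and let $z$ be the unique involution of
$\lambda(A)$. Every involution of $H$ has the form $z^\phi$ with
$\phi\in\Aut(H)$, and $z^\phi$ is the unique involution of $\lambda(A^\phi)$.
Since it is central, it depends only on the conjugacy class of $A^\phi$ in
$L$. Consequently
\[ 2^n-1\leq |I(H)|\leq n, \]
which forces $n=|I(H)|=1$. \hfill $\Box$

\section{Proof of the theorem}

Besides the elementary properties of rank, degree and connected components, we
use the following standard results.

\begin{fact}
\label{std}
Let $X$ be a group of finite Morley rank.
\begin{itemize}
\item[(i)] If $N\lhd X$ is definable, every 2-element of $X/N$ is the image of
a 2-element of $X$ {\rm \cite[ex.\ 11, p.\ 93]{BN}}.
\item[(ii)] The Sylow 2-subgroups of $X$ are conjugate
{\rm \cite[10.11]{BN}}. Hence each of them meets a definable normal subgroup
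$N$ in a Sylow 2-subgroup of $N$.
\item[(iii)] The Sylow 2-subgroups of a definable connected solvable subgroup
of $X$ are connected {\rm \cite[9.29]{BN}}. If $X$ has odd type, they are thus
2-tori, possibly trivial.
\item[(iv)] The definable closure of a solvable subgroup is solvable, and the
subgroup $\sigma(X)$ generated by all solvable normal subgroups of $X$ is
definable and solvable {\rm \cite[5.38, 7.3]{BN}}.
\item[(v)] If $X$ is a connected $K$-group, then $X/\sigma(X)$ is a direct
product of finitely many definable subgroups, each isomorphic to a simple
algebraic group over an algebraically closed field {\rm \cite{alt}}.
\end{itemize}
\end{fact}

Let $G$ and $M$ be as in Theorem \ref{main} and suppose that $M\zs$ is not
solvable. Put $\sigma:=\sigma(M\zs)$ and write
\[ L:=M\zs/\sigma=L_1\times\cdots\times L_k,\qquad k\geq 1, \]
as in Fact \ref{std}$(v)$. Fix $g\in G\setminus M$ and put $D:=M\cap M^g$. This
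group has no involutions, and it is transitive on $I(M)$ by Lemma \ref{trans}.
As every simple algebraic group contains involutions, $D\zs$ is solvable by
Fact \ref{std}$(i)$ and $(v)$.

\medskip\noindent {\bf (a)} {\it There is a definable connected solvable
subgroup $B\leq M\zs$ which contains $D\zs$ and $\sigma\zs$, and whose image in
$L$ contains an involution of each $L_l$.}
\medskip

\proof The projection $D_l$ of $D\zs$ to $L_l$ is definable, connected and
solvable. Choose a Borel subgroup $B_l$ of the algebraic group $L_l$ containing
the identity component of the Zariski closure of $D_l$. A Borel subgroup is
maximal among all solvable subgroups \cite[23.1]{hum75}, so $B_l$ is definable
by Fact \ref{std}$(iv)$. Now $D_l\cap B_l$ is definable and of finite index in
$D_l$, whence $D_l\leq B_l$.

Let $B$ be the connected component of the preimage of
$B_1\times\cdots\times B_k$ in $M\zs$. It is solvable and contains $D\zs$ and
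$\sigma\zs$. Its image contains a subgroup of finite index of each $B_l$. This
subgroup has an involution, since $B_l$ has an infinite 2-subgroup, either in
a maximal torus or, in characteristic $2$, in a root subgroup. \hfill $\Box$

\medskip\noindent {\bf (b)} {\it No $L_l$ has characteristic $2$, and
$B\setminus\sigma\zs$ contains an involution.}
\medskip

\proof Fix $l$. By (a) and Fact \ref{std}$(i)$, some 2-element $t\in B$ maps to
an involution of $L_l$. Let $S$ be a Sylow 2-subgroup of $B$ containing $t$. By
Fact \ref{std}$(iii)$ it is a 2-torus, so its projection to $L_l$ is a
non-trivial 2-torus. This excludes characteristic $2$, where the 2-elements of
a linear group have bounded order.

By Fact \ref{std}$(ii)$ and $(iii)$, the group $S\cap\sigma\zs$ is a Sylow
2-subgroup of $\sigma\zs$ and is divisible. It therefore has a complement in
the abelian group $S$. The complement is non-trivial as $t\notin\sigma$, and
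any of its involutions will do. \hfill $\Box$

\medskip\noindent {\bf (c)} $I(M)\subseteq\sigma\setminus\sigma\zs$.
\medskip

\proof Let $i\in B\setminus\sigma\zs$ be an involution. Since $D$ is transitive
on $I(M)$, the orbits of $D\zs$ on $I(M)$ are finite in number and are permuted
transitively by $D$. So each has rank $rk(I(M))$. The class $i^{M\zs}$ is a
union of such orbits, and it has degree $1$ because $M\zs$ is connected. Hence
\[ i^{M\zs}=i^{D\zs}\subseteq B. \]
Thus $i^{M\zs}$ generates a solvable normal subgroup of $M\zs$, and
$i\in\sigma\setminus\sigma\zs$. As $I(M)=i^M$ and both $\sigma$ and
$\sigma\zs$ are normal in $M$, this proves (c). \hfill $\Box$

\medskip
Put $H:=M\zs/\sigma\zs$ and $Z:=\sigma/\sigma\zs$, so that $H/Z=L$. The finite
normal subgroup $Z$ is central, since $H$ is connected. By (c) the group
$\sigma\zs$ has no non-trivial 2-elements, so Fact \ref{std}$(i)$ shows that
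$I(H)$ is the image of $I(M)$. Therefore $I(H)\subseteq Z$, and conjugation by
$M$ is transitive on $I(H)$. In view of (b), Proposition \ref{count} applies
and $H$ has exactly one involution. But $M$ contains a four-group by Lemma
\ref{trans}, and by (c) this four-group embeds in $H$. This contradiction
proves Theorem \ref{main}. \hfill $\Box$

\section{Corollaries}

The first corollary is the kind of statement through which the theorem is
applied in \cite{alts}.

\begin{corollary}
Let $G$ be a $K^*$-group of odd type which contains a four-group. If\/
$C_G(i)\zs$ is non-solvable for some $i\in I(G)$, then $G$ has no strongly
embedded subgroup.
\end{corollary}

\proof If $M$ were strongly embedded, then a conjugate of $C_G(i)\zs$ would lie
in $M\zs$ by Lemma \ref{trans}, contrary to Theorem \ref{main}. \hfill $\Box$

\medskip
The argument also describes the configuration that remains when there is no
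four-group. Compare the exceptional case in the theorem of Burdges and Cherlin
\cite{BC}.

\begin{corollary}
Let $M$ be a strongly embedded subgroup of a group of finite Morley rank and
odd type. Assume that $M$ is a $K$-group and that $M\zs$ is not solvable, and
put $\sigma:=\sigma(M\zs)$. Then $\sigma\zs$ has no involutions,
$M\zs/\sigma\zs$ has exactly one, and $M\zs/\sigma\cong\PSL_2(F)$ for an
algebraically closed field $F$ of characteristic not $2$.
\end{corollary}

\proof In the proof of Theorem \ref{main} the four-group served only for the
final contradiction. So (b), (c) and the conclusion of Proposition \ref{count}
still hold. In particular $M\zs/\sigma$ is a simple algebraic group of Lie rank
$1$. \hfill $\Box$

\end{document}
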